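\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{The Gaussian law for refined DT invariants, by convexity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of Morrison's theorem that the normalized refined Donaldson--Thomas invariants of $\C^3$ are asymptotically Gaussian. Jensen's inequality traps the moment generating function between two Riemann sums with the same limit. No contour integral, local limit theorem or asymptotic formula for the number of plane partitions is needed.
\end{abstract}

\maketitle

\section{Introduction.}

The refined Donaldson--Thomas invariants of $\C^3$ are the coefficients of the virtual Poincar\'e polynomials of the Hilbert schemes $\Hilb^n(\C^3)$. Behrend, Bryan and Szendr\H{o}i \cite{bbs} showed that, up to sign conventions, their generating series is $M_3(t,q^{1/2})$, where
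\[ M_\delta(t,q)=\prod_{m\geq 1}\prod_{k=0}^{m-1}\frac{1}{1-q^{\delta+2k+1-m}t^m}. \]
Hausel conjectured that for large $n$ these invariants follow a bell curve, and Morrison \cite{mor} proved it. His proof computes every moment by the circle method. It uses Wright's major and minor arc estimates \cite{w}, Mellin transforms, steepest descent, and the limit law of Kamenov and Mutafchiev \cite{km} for the trace. Cazzaniga, Ralaivaosaona and Ricolfi \cite{crr} later gave a saddle point proof that also covers higher rank. Both proofs find the asymptotics of a coefficient by estimating a Cauchy integral. Here we show that a crude lower bound for a single coefficient is enough.

The statement concerns plane partitions. These are arrays $\pi=(\pi_{i,j})_{i,j\geq1}$ of nonnegative integers, weakly decreasing in each index, with finite sum $|\pi|$. Split this sum into
\[ w_+(\pi)=\sum_{i<j}\pi_{i,j},\qquad w_-(\pi)=\sum_{i>j}\pi_{i,j},\qquad w_0(\pi)=\sum_i\pi_{i,i}. \]
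For real $\delta$ and $q>0$ there is a well known identity of power series in $t$ (see \cite{or}; we recall its derivation below):
\begin{equation}\label{gf}
M_\delta(t,q)=\sum_\pi q^{\delta w_0(\pi)+w_+(\pi)-w_-(\pi)}\,t^{|\pi|}.
\end{equation}
Choose $\pi$ uniformly among the $p_n$ plane partitions with $|\pi|=n$, and write $X_n^+,X_n^-,X_n^0$ for $w_+,w_-,w_0$ divided by $n^{2/3}$.

\begin{thm}[Morrison]\label{main}
Fix any real $\delta$. As $n\to\infty$, the random variable
\[ \delta X_n^0+X_n^+-X_n^- \]
converges in distribution, and with all its moments, to the Gaussian with
\[ \mu=\delta\zeta(2)/(2\zeta(3))^{2/3}\quad\text{and}\quad\sigma^2=1/(2\zeta(3))^{1/3}. \]
\end{thm}

\section{Setup.}

Identity \eqref{gf}, which is also the starting point of the earlier proofs, is a case of the Cauchy identity \cite[I.4--5]{mac}. A plane partition with main diagonal $\lambda$ is a pair of interlacing sequences of partitions descending from $\lambda$, one on each side of the diagonal. The tableau formula for Schur functions therefore gives
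\[ \sum_\pi a^{w_+}b^{w_-}c^{w_0}=\sum_\lambda c^{|\lambda|}s_\lambda(1,a,a^2,\dots)\,s_\lambda(1,b,b^2,\dots)=\prod_{i,j\geq0}\frac1{1-ca^ib^j}. \]
Now put $a=tq$, $b=t/q$ and $c=tq^\delta$.

Throughout, $r$ and $m$ range over the positive integers. Expanding the logarithm of each factor of $M_\delta$ gives
\begin{equation}\label{exp}
M_\delta(t,q)=\exp\sum_{r,m}\frac mr\,g_{r,m}\,t^{rm},\qquad
g_{r,m}=\frac1m\sum_{k=0}^{m-1}q^{r(\delta+2k+1-m)}.
\end{equation}
At $q=1$ every $g_{r,m}$ equals $1$, and we get MacMahon's function $M(t)=\sum_k p_kt^k$. For $n\geq1$ define $N>0$ and $x=e^{-1/N}$ by
\begin{equation}\label{N}
\frac{xM'(x)}{M(x)}=\sum_{r,m}m^2e^{-rm/N}=n.
\end{equation}
The sum increases continuously from $0$ to $\infty$ with $N$. Hence $N$ is well defined and tends to infinity with $n$. Let $S_n=\delta w_0+w_+-w_-$ for a uniform plane partition of $n$. We will prove the following.

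\begin{thm}\label{mgf}
As $n\to\infty$ we have $n\sim2\zeta(3)N^3$, and for every real $s$,
\[ \log\E\,e^{sS_n/N^2}\longrightarrow\delta\zeta(2)s+\zeta(3)s^2. \]
\end{thm}

If moment generating functions converge on the whole real line to that of a random variable, then the distributions converge to its distribution \cite{c}. The moments converge too, by uniform integrability. Thus $S_n/N^2$ tends in both senses to the Gaussian with mean $\delta\zeta(2)$ and variance $2\zeta(3)$. Multiplying by $N^2/n^{2/3}\to(2\zeta(3))^{-2/3}$ gives Theorem \ref{main}.

To prove Theorem \ref{mgf} we bound a coefficient of a positive series by the value of the series at $x$. This loses only a power of $n$. We apply the bound with $g_{r,m}$ replaced by $g_{r,m}^{\pm K}$ and take $K$th roots, which makes the loss disappear.

\section{Proof.}

We begin by bounding the loss.

\begin{lem}\label{lower}
For every $n\geq1$ we have $M(x)\leq4(n+1)^4\,p_nx^n$.
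\end{lem}

\begin{proof}
Put $P_k=p_kx^k/M(x)$ and $b_j=\sum_{m\mid j}m^2$, so that $j^2\leq b_j\leq2j^2$. By \eqref{N} the probability distribution $(P_k)$ has mean $\sum_{j\geq1} b_jx^j=n$. Comparing coefficients in $tM'(t)=M(t)\sum_{j\geq1} b_jt^j$ gives
\[ kP_k=\sum_{l<k}P_l\,b_{k-l}\,x^{k-l}. \]
Sum this over $k>n$. Each $l>n$ contributes exactly $nP_l$ to the right side. Moving these terms to the left, and writing $l=n-d$, $k=n+i$ in the others, we get
\begin{equation}\label{tail}
\sum_{k>n}(k-n)P_k=\sum_{d=0}^n P_{n-d}\,x^d\sum_{i\geq1}b_{d+i}\,x^i.
\end{equation}
Since the mean is $n$, the left side equals $\frac12\sum_k|k-n|P_k\geq\frac12(1-P_n)$.

On the right, $P_{n-d}\,x^d\leq P_n$. Indeed $p_k$ is nondecreasing, because adding $1$ to $\pi_{1,1}$ is injective. Also $b_{d+i}\leq2(n+1)^2i^2\leq2(n+1)^2b_i$. So the right side of \eqref{tail} is at most $2n(n+1)^3P_n$, and
\[ 1\leq\bigl(1+4n(n+1)^3\bigr)P_n\leq4(n+1)^4P_n. \qedhere \]
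\end{proof}

The next lemma is the main step. For real $K\neq0$ set
\[ \Lambda(K)=\frac1K\sum_{r,m}\frac mr\,x^{rm}\bigl(g_{r,m}^K-1\bigr). \]

\begin{lem}\label{squeeze}
Let $q>0$ and $K\geq1$, and suppose that the series $\Lambda(\pm K)$ converge absolutely. Then, with $L=\log\bigl(4(n+1)^4\bigr)$,
\[ \Lambda(-K)-\frac LK\ \leq\ \log\E\,q^{S_n}\ \leq\ \Lambda(K)+\frac LK. \]
\end{lem}

\begin{proof}
For real $u$ define
\[ \Phi(u)=\frac1{p_n}\,[t^n]\exp\sum_{r,m}\frac mr\,g_{r,m}^u\,t^{rm}. \]
By \eqref{gf} and \eqref{exp}, $\Phi(0)=1$ and $\Phi(1)=\E\,q^{S_n}$. Expanding the exponential gives
\[ \Phi(u)=\sum_a\omega(a)\,G(a)^u,\qquad
\omega(a)=\frac1{p_n}\prod_{r,m}\frac{(m/r)^{a_{r,m}}}{a_{r,m}!},\qquad
G(a)=\prod_{r,m}g_{r,m}^{a_{r,m}}, \]
where $a$ runs over the finitely many arrays of nonnegative integers with $\sum rm\,a_{r,m}=n$. The weights $\omega(a)$ are positive and sum to $\Phi(0)=1$. The functions $y^K$ and $y^{-K}$ are convex for $y>0$, so Jensen's inequality gives
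\[ \Phi(1)^{u}\leq\Phi(u)\qquad(u=\pm K). \]
A power series with nonnegative coefficients is at least each of its terms at $t=x$. Hence
\[ p_nx^n\,\Phi(u)\leq\exp\sum_{r,m}\frac mr\,g_{r,m}^u\,x^{rm}=M(x)\,e^{u\Lambda(u)}. \]
Combining these with Lemma \ref{lower} gives $u\log\Phi(1)\leq u\Lambda(u)+L$. Divide by $u=K$ for the upper bound and by $u=-K$ for the lower bound.
\end{proof}

\begin{ex}
For $n=2$ there are three arrays, with nonzero entry $a_{1,1}=2$, $a_{2,1}=1$ or $a_{1,2}=1$. They give
\[ \Phi(u)=\tfrac16q^{2\delta u}+\tfrac16q^{2\delta u}+\tfrac23\Bigl(\frac{q^{\delta+1}+q^{\delta-1}}2\Bigr)^u. \]
Thus $3\Phi(1)=q^{2\delta}+q^{\delta+1}+q^{\delta-1}$, one term for each plane partition of $2$.
\end{ex}

The rest is a computation of Riemann sums. From now on we write $z=rm/N$.

\begin{lem}\label{riemann}
Suppose that $|f_N(r,m)|\leq Cre^{z/2}$ for all $r,m$ and all large $N$, with $C$ constant. Suppose also that $f_N(r,\lceil vN\rceil)\to f(r,v)$ for each $r$ and each $v>0$. Then the sum below converges absolutely for large $N$, and
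\[ \frac1{N^2}\sum_{r,m}\frac mr\,x^{rm}f_N(r,m)\longrightarrow\sum_r\frac1r\int_0^\infty ve^{-rv}f(r,v)\,dv. \]
\end{lem}

\begin{proof}
Put $m=\lceil vN\rceil$, so that $z\geq rv$ and $z\to rv$. The left side equals
\[ \sum_r\int_0^\infty\frac z{r^2}\,e^{-z}f_N(r,m)\,dv. \]
The integrand has absolute value at most $Cr^{-1}ze^{-z/2}\leq4Cr^{-1}e^{-rv/4}$. This bound has total integral $16C\zeta(2)$, so dominated convergence applies.
\end{proof}

Taking $f_N=z$ and using \eqref{N}, we obtain the first claim of Theorem \ref{mgf}:
\begin{equation}\label{size}
\frac n{N^3}\longrightarrow\sum_r\int_0^\infty v^2e^{-rv}\,dv=2\zeta(3).
\end{equation}

\begin{lem}\label{limit}
Fix a real $s$ and put $q=e^{s/N^2}$. For either sign in $u=\pm\sqrt N$, the series $\Lambda(u)$ converges absolutely for large $N$, and
\[ \Lambda(u)\longrightarrow\delta\zeta(2)s+\zeta(3)s^2. \]
\end{lem}

\begin{proof}
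Let $\ell=\log g_{r,m}$. We apply Lemma \ref{riemann} to
\[ f_N(r,m)=N^2\,\frac{e^{u\ell}-1}u=N^2\ell\cdot e^{\theta u\ell}, \]
where $\theta\in[0,1]$ is given by the mean value theorem.

First consider $e^{\theta u\ell}$. By \eqref{exp}, $g_{r,m}$ is an average of powers of $q$ whose exponents have absolute value at most $(|\delta|+1)rm$. Hence
\[ |u\ell|\leq(|\delta|+1)\,|s|\,z/\sqrt N. \]
For large $N$ this is at most $z/4$ for all $r,m$, and it tends to $0$ when $z$ stays bounded.

Next consider $N^2\ell$. Put $\psi(y)=\log(\sinh y/y)$, with $\psi(0)=0$. Comparing the power series of $\sinh y/y$ and $e^{y^2/6}$ shows that $0\leq\psi(y)\leq y^2/6$, and that $\psi(y)\sim y^2/6$ as $y\to0$. Summing the geometric series in \eqref{exp} gives
\[ N^2\ell=\delta sr+N^2\psi(sz/N)-N^2\psi(sr/N^2). \]
Since $r/N^2\leq z/N$, we have $|N^2\ell|\leq|\delta s|r+s^2z^2/6$. For fixed $r$ and $m=\lceil vN\rceil$ we have $N^2\ell\to\delta sr+s^2r^2v^2/6$.

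Therefore $|f_N|\leq(|\delta s|r+s^2z^2/6)e^{z/4}\leq Cre^{z/2}$, and Lemma \ref{riemann} yields
\[ \Lambda(u)\longrightarrow\sum_r\int_0^\infty\Bigl(\delta sv+\frac{s^2rv^3}6\Bigr)e^{-rv}\,dv=\sum_r\Bigl(\frac{\delta s}{r^2}+\frac{s^2}{r^3}\Bigr). \qedhere \]
\end{proof}

Finally, apply Lemma \ref{squeeze} with $q=e^{s/N^2}$ and $K=\sqrt N$. By \eqref{size} we have $L/K=O(\log N/\sqrt N)\to0$. By Lemma \ref{limit} both bounds then tend to $\delta\zeta(2)s+\zeta(3)s^2$. This proves Theorem \ref{mgf}, and with it Theorem \ref{main}.\qed

\section{Final Remarks.}

\paragraph{\textbf{Sources of the method}.}
The recurrence in Lemma \ref{lower} is the plane partition version of the one on which Erd\H{o}s \cite{e} based his elementary treatment of ordinary partitions. In probability it is known as the Katti--Panjer recursion. The measure $(P_k)$ is the grand canonical one used for random partitions by Fristedt \cite{f}. The weights $\omega$ are the law of independent Poisson variables conditioned on a weighted sum, as in Arratia and Tavar\'e \cite{at}. It is also standard that exponential estimates survive conditioning on an event of polynomially small probability; see for example \cite{dvz}.

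Such estimates usually give laws of large numbers. Lemma \ref{squeeze} gets a central limit theorem from them by applying them to $G$, which is itself a moment generating function and is nearly constant in $a$. We do not know an earlier use of this argument, or of \eqref{tail}, for the present problem.

\medskip
\paragraph{\textbf{Higher rank}.}
The rank $R$ invariants of \cite{crr} are generated by
\[ \prod_{m\geq1}\prod_{k=0}^{Rm-1}\frac1{1-q^{\delta+2k+1-Rm}t^m} \]
with $\delta=3$. The same proof applies. The numbers $m/r$ and $b_j$, and the sum in \eqref{N}, are multiplied by $R$, and $g_{r,m}$ becomes an average of $Rm$ terms. Now $p_k$ counts $R$-tuples of plane partitions and is still nondecreasing, so Lemmas \ref{lower} and \ref{squeeze} are unchanged. In Lemma \ref{limit}, $\psi(sz/N)$ becomes $\psi(Rsz/N)$. We get $n\sim2R\zeta(3)N^3$ and the limit $R\delta\zeta(2)s+R^3\zeta(3)s^2$. After division by $n^{2/3}$, the limit law is Gaussian with mean $R^{1/3}\mu$ and variance $R^{5/3}\sigma^2$. This recovers \cite[Theorem B]{crr}.

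\medskip
\paragraph{\textbf{Finer asymptotics}.}
Our argument determines $p_n$ only up to a power of $n$, and it sees only the leading order of the trace $w_0$. So it does not reprove Wright's formula \cite{w} or the fluctuation theorem of \cite{km}. Theorem \ref{main} needs neither.

\end{document}
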